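\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace,mathpazo}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\setcover}{\textsc{set-cover}\xspace}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Lotteries and the Sharp Pass/Approximation Tradeoff\\ for Semi-Streaming Set Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

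\begin{document}
\maketitle

\begin{abstract}
A semi-streaming algorithm for set cover makes $p$ passes over $m$ subsets of an $n$-element universe, using $n\poly(\log n,\log m)$ bits of memory. Chakrabarti and Wirth showed that the best approximation ratio of such an algorithm lies between $0.99\,n^{1/(p+1)}/(p+1)^2$ and $(p+1)n^{1/(p+1)}$. We prove that it equals
\[
 (1\pm o(1))\,(p+1)\bigl(n^{1/(p+1)}-1\bigr)
\]
whenever $\omega(\log\log n)\le p\le n^{o(1)}$. In particular, an $O(\log n)$-approximation requires $\Omega(\log n)$ passes. This is tight, and improves the previous bound of $\Omega(\log n/\log\log n)$. For smaller $p$ we raise the known lower bounds by a factor of $\Omega(p^2)$.

The method also gives the sharp ratio $p(\eps^{-1/p}-1)$ for covering all but an $\eps$ fraction of the universe, and shows that the known $p$-pass ratio $1-(p/(p+1))^p$ for maximum coverage is optimal for every fixed $p$.

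Our hard instances hide each set of an optimal cover among samples from its posterior distribution. This reduces the lower bound to the design of a random process, which we call a lottery, for a single element.
\end{abstract}

\section{Introduction}

An instance of \setcover is a collection of $m$ subsets of $[n]=\{1,\ldots,n\}$, repetitions allowed, whose union is $[n]$. We seek a small subcollection $\Sol$ with the same union. It is \emph{$\alpha$-approximate} if $|\Sol|\le\alpha|\Opt|$, where $\Opt$ is a smallest cover. In the streaming version, introduced by Saha \& Getoor~\cite{SG09}, the sets are read one at a time and the algorithm may make $p$ passes over them. It is a \emph{semi-streaming} algorithm if it uses $n\poly(\log n,\log m)$ bits.

Chakrabarti \& Wirth~\cite{CW16} gave a $p$-pass semi-streaming algorithm, \emph{progressive greedy}, with ratio $(p+1)n^{1/(p+1)}$. Their main theorem says that, for every constant $c>1$, a ratio below $n^{1/(p+1)}/(c(p+1)^2)$ requires $\Omega(n^c/p^3)$ bits. This fixes the exponent of $n$ but leaves a gap of order $p^3$. The gap matters most when one wants the logarithmic ratio of the offline greedy algorithm: for this, $O(\log n)$ passes suffice, while only $\Omega(\log n/\log\log n)$ were known to be necessary. Recently Assadi \& Sundaresan~\cite{AS26} proved much stronger \emph{space} bounds. These apply to ratios below $\frac1p(n/\log m)^{1/(p+1)}$ and to $p\ll\log n/\log\log n$, so they leave a gap of order at least $p^2$ in the ratio, and the same gap in the number of passes.

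\subsection{Our Results and Techniques}

Throughout, put
\[
 \rho(n,p)=1+(p+1)\bigl(n^{1/(p+1)}-1\bigr).
\]
This is $\Theta(pn^{1/(p+1)})$ for $p\le\log n$, and it decreases to $1+\ln n$ as $p\to\infty$. A routine charging argument shows that progressive greedy has ratio at most $\rho(n,p)$ (Theorem~\ref{thm:ub}). Our main result is that even the leading constant cannot be improved.

\begin{result}[Main result, formalised as Theorem~\ref{thm:main}]\label{res:main}
For $\omega(\log\log n)\le p\le n^{o(1)}$, the best ratio of a randomised $p$-pass semi-streaming algorithm for \setcover is $(1\pm o(1))\rho(n,p)$. For $\Omega(\log\log n)\le p\le n^{o(1)}$ it is $\Theta(\rho(n,p))$. The lower bounds hold even for estimating $|\Opt|$.
\end{result}

Consequently, for every constant $\lambda>1$, the number of passes needed for a $(\lambda\ln n)$-approximation is $(1\pm o(1))(\ln n)/u$, where $u>0$ solves $(e^u-1)/u=\lambda$.

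For smaller $p$, the bound behind Result~\ref{res:main} loses a factor of $O((\log n)^{1/(p+1)})$. A second, algebraic, construction has no such loss.

\begin{result}[Formalised as Theorems~\ref{thm:main} and~\ref{thm:few}]\label{res:few}
For $1\le p\le\log n$, every $p$-pass semi-streaming algorithm for \setcover has ratio
\[
 \Omega\Bigl(\max\bigl\{n^{1/(p+1)},\ p\,(n/\log n)^{1/(p+1)}\bigr\}\Bigr),
\]
where the implied constant is absolute.
\end{result}

The two terms exceed the thresholds of~\cite{CW16} and~\cite{AS26}, respectively, by a factor of $\Omega(p^2)$. We do not determine the exact order of the ratio for $p=o(\log\log n)$; see Section~\ref{sec:discussion}. When some elements may be left uncovered, we obtain sharp constants for small $p$ too.

\begin{result}[Formalised as Theorems~\ref{thm:ub-partial}, \ref{thm:lb-partial} and~\ref{thm:maxcov}]\label{res:partial}
For covering all but an $\eps\le\frac12$ fraction of the universe, the threshold ratio for $p$-pass semi-streaming algorithms is $p(\eps^{-1/p}-1)$, provided $p\le n^{o(1)}$ and $\eps^{1+1/p}n\gg p^3\log n$. For maximum $k$-coverage with fixed $p$ and large $k$, no such algorithm beats the ratio $1-(p/(p+1))^p$ by a constant. For instance, $5/9$ is optimal for two passes.
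\end{result}

The instances of~\cite{CW16} lose a factor of $p$ in three places. Their optimum has $p+1$ sets, but only one of them is at stake in each pass. The last elements to be covered are too few to force a coupon-collector logarithm. Finally, two of their algebraic varieties can meet in $\Theta(p)$ times the typical number of points.

We start instead from a random partition of the universe among $K$ players, which is determined by a sequence of \emph{clues}, one for each turn that a player takes. At each of its turns, a player faces many \emph{decoys}: samples from the distribution of its own part, given the clues so far. Round elimination shows that no small-space algorithm can tell the true parts from the decoys. It remains to choose the clues so that decoys are bad at covering. This is a question about one element, whose owner is drawn by a \emph{lottery}. We construct a lottery with $K=O(p)$ in which the element escapes any $\alpha K$ decoys with probability essentially $(1+\alpha/p)^{-p}$. That is precisely the fraction left uncovered by threshold greedy with the same budget.

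\subsection{Related Work}

Saha \& Getoor~\cite{SG09} obtained ratio $O(\log n)$ in $O(\log n)$ passes, and Emek \& Ros\'en~\cite{ER14} treated the one-pass case, including partial covers. Geometrically decreasing thresholds appear in Cormode, Karloff, and Wirth~\cite{CKW10}. For partial covers, the bounds of~\cite{CW16} are $8p\eps^{-1/p}$ and $\Omega(\eps^{-1/p}/p^2)$ in the range considered above. Nisan~\cite{Nis02} ruled out ratios below $\frac12\log_2n$, with no restriction on the number of rounds of communication.

Another line of work allows space that grows linearly with $m$~\cite{DIMV14,HIMV16,AKL16,Ass17}. It culminates in the $\widetilde\Omega((m/\alpha)(n/\alpha)^{1/p})$ space bound of~\cite{AS26} for ratio $\alpha$. Our improvement is in the ratio and the number of passes, not in the space bound: like~\cite{CW16}, we prove a bound of $\Omega(n^c)$ on instances with $m=n^{O(p)}$.

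For maximum coverage, McGregor \& Vu~\cite{MV17} showed that $1-1/e$ is the limit for constantly many passes. Norouzi-Fard et al.~\cite{NTM18} approach the ratio $1-(p/(p+1))^p$ in $p$ passes, for every monotone submodular function. Feldman et al.~\cite{FNSZ23} proved that $1/2$ is optimal for one pass. Very recently, Hajiaghayi, Mittal, and Monemizadeh~\cite{HMM26} ruled out the ratio $1-1/e-1/(20000p)$ for general submodular functions, for algorithms making polynomially many value queries. Result~\ref{res:partial} gives the exact threshold, which is $1-1/e-1/(2ep)+O(p^{-2})$, for explicitly given sets.

Several of our tools are borrowed. Nested hidden sets arranged in a tree, and the use of polynomials to limit their intersections, come from~\cite{CW16}. Union bounds over covers by random sets are standard; see, e.g.,~\cite{Nis02,AS26}. Lemma~\ref{lem:game} is a round elimination argument in the style of~\cite{MNSW98,CCM08}. Hiding a player's real input among independent copies is an idea used in~\cite{ANRW15,AK18,AKNS24}. The one-pass matroid lower bound in~\cite{HMM26} also derives its misleading sets from a gradually revealed random process. The new ingredients here are the reduction from arbitrary lotteries and the two constructions.

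\section{A Sharper Analysis of Progressive Greedy}\label{sec:ub}

\paragraph{Model of computation.}
Each set arrives together with its ID, in the same order in every pass. Our lower bounds count only bits of memory; computation and access to a random tape are free. An algorithm \emph{approximates \setcover to a factor $\alpha$} if, with probability at least $2/3$, it outputs a number between $|\Opt|$ and $\alpha|\Opt|$. The size of an $\alpha$-approximate cover is such a number.

\medskip
A \emph{greedy pass with threshold $\theta>0$} picks every set that contains at least $\theta$ uncovered elements when it arrives. After such a pass, every set has fewer than $\theta$ uncovered elements. Put $Q=n^{1/(p+1)}$ and $\theta_j=Q^{p+1-j}$. Progressive greedy makes greedy passes with thresholds $\theta_1,\ldots,\theta_{p+1}$. As observed in~\cite{CW16}, the last of these is free: since $\theta_{p+1}=1$, it suffices to have recorded the first set containing each element. Thus the algorithm uses $p$ passes and $O(n\log m)$ bits. We analyse it by the classical charging method~\cite{Chv79}.

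\begin{theorem}\label{thm:ub}
Progressive greedy returns a cover with $|\Sol|\le\rho(n,p)|\Opt|$.
\end{theorem}
\begin{proof}
Charge $1/\theta_j$ to each element first covered in the $j$th greedy pass. The total charge is at least $|\Sol|$. Fix $S\in\Opt$, and let $u_j$ count its uncovered elements after $j$ greedy passes. Then $u_j\le\theta_j$ for $0\le j\le p$, and $u_{p+1}=0$. So the charge within $S$ is
\[
 \sum_{j=1}^{p+1}\frac{u_{j-1}-u_j}{\theta_j}
 =\frac{u_0}{\theta_1}+\sum_{j=1}^{p}u_j\Bigl(\frac1{\theta_{j+1}}-\frac1{\theta_j}\Bigr)
 \le Q+p(Q-1)=\rho(n,p).\qedhere
\]
\end{proof}

\section{The Main Lower Bound}\label{sec:lb}

\subsection{Warm Up: A Single Pass}

This subsection is only motivation. Give each element to one of $K$ players, uniformly at random. Player $i$ puts its part into the stream, hidden among many decoys. Each decoy is sampled from the distribution of the $i$th part given parts $1,\ldots,i-1$.

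An element owned by player $a$ lies in a given decoy of player $i\le a$ with probability $1/(K-i+1)$, and it lies in no decoy of a later player. So it escapes $\alpha$ decoys from each player with probability
\[
 \prod_{i\le a}\Bigl(1-\frac1{K-i+1}\Bigr)^{\alpha}=\Bigl(1-\frac aK\Bigr)^\alpha .
\]
The average over $a$ is about $1/(1+\alpha)$. To handle $p$ passes, we would like to recurse: pass $j$ reveals the $j$th digit of the owner, giving $(1+\alpha/p)^{-p}$.

There are two obstacles. An algorithm need not spread its budget evenly; here it would do better to favour the early players. We prevent this by giving each element its own random offset. Also, the recursion needs exponentially many players, whereas we can afford only $2^{o(p)}$. We therefore restart the recursion periodically, in a way that costs very little.

\subsection{The Planted-Leaf Game}

There are $K\ge2$ players and $p$ rounds. A \emph{turn} is a pair $(j,i)\in[p]\times[K]$, at which player $i$ speaks in round $j$. We order the turns lexicographically and identify them with $1,\ldots,T$, where $T=pK$. A \emph{clue sequence} is a sequence $W=(W_0,W_1,\ldots,W_T)$ of independent, finitely supported random variables. Think of $W_0$ as known from the start, and of $W_\tau$ as revealed just after turn $\tau$.

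Fix integers $t,r\ge2$. The input of player $i$ is a complete $t$-ary tree of depth $p$, labelled as follows.
\begin{itemize}
\item The root carries values for the clues $W_\tau$ with $\tau<(1,i)$, including $W_0$.
\item Each edge from depth $j-1$ to depth $j$ carries values for the clues $W_\tau$ with $(j,i)\le\tau<(j+1,i)$. For $j=p$ this means all the remaining clues.
\item Each leaf carries a \emph{tag} in $[r]$.
\end{itemize}
Thus the path to a leaf $z$ spells out a value $w^z$ for the whole clue sequence.

To generate the inputs, independently draw $W$, a uniform tag $\beta\in[r]$, and a uniform \emph{planted leaf} in each tree. The labels on the path from each root to its planted leaf, ends included, are copied from $W$ and $\beta$. Every other label is a fresh independent sample of the variables it stands for. The leaves that are not planted are \emph{decoys}. A decoy of player $i$ \emph{departs at turn $(j,i)$} if the $j$th edge of its path is the first one off the planted path. Its clues then agree with $W$ before turn $(j,i)$, and are fresh from that turn on.

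In a protocol, the speaker broadcasts $s$ bits at each turn. Public and private coins are allowed. The transcript and the public coins determine a list of at most $\ell$ tags, and the protocol \emph{succeeds} if the list contains $\beta$.

\begin{lemma}\label{lem:game}
For every clue sequence, every protocol succeeds with probability at most $\ell/r+T\sqrt{s/t}$.
\end{lemma}
\begin{proof}
For $1\le\tau\le T+1$, define the residual input $X_i^\tau$ of player $i$ as follows. Let $(j,i)$ be its first turn not earlier than $\tau$. Then $X_i^\tau$ consists of the clues $W_\sigma$ with $\tau\le\sigma<(j,i)$, together with the labelled subtree strictly below the depth-$(j-1)$ vertex of the planted path. If the player has no such turn, then $X_i^\tau=(W_\tau,\ldots,W_T,\beta)$.

Let $\pi_\tau$ be the best success probability of a protocol that has inputs $X_1^\tau,\ldots,X_K^\tau$ and uses only turns $\tau,\ldots,T$. By averaging, it is attained by a deterministic protocol. The full input of player $i$ is $(W_0,X_i^1)$, and $W_0$ is independent of everything else, so it suffices to bound $\pi_1$. Clearly $\pi_{T+1}\le\ell/r$. We show that $\pi_\tau\le\pi_{\tau+1}+\sqrt{s/t}$.

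Let $i$ be the speaker at turn $\tau$, and put
\[
 V=(W_\tau,X_1^{\tau+1},\ldots,X_K^{\tau+1},\beta),\qquad Y^*=(W_\tau,X_i^{\tau+1}).
\]
The clue $W_\tau$ is independent of the rest of $V$. Every player $i'\ne i$ has $X_{i'}^\tau=(W_\tau,X_{i'}^{\tau+1})$. The speaker has $X_i^\tau=(Y_1,\ldots,Y_t)$, with one entry for each child. Here $Y_a=Y^*$ for a uniform index $a$ independent of $V$, and the other entries are fresh independent samples from the law of $Y^*$. In particular, $Y_1,\ldots,Y_t$ are i.i.d.\ and independent of $a$. Moreover, given $Y^*$, the pair $(X_i^\tau,a)$ is independent of $V$.

Let $M=M(X_i^\tau)$ be the first message of an optimal deterministic protocol. The facts just listed give the following bound on mutual information:
\[
 \II(M,a\,;V)=\II(M,a\,;Y^*)=\II(M;Y_a\mid a)=\frac1t\sum_{b=1}^t\II(M;Y_b)\le\frac st .
\]
By Pinsker's inequality, the law of $(M,a,V)$ is within total variation distance $\sqrt{s/t}$ of the product of the laws of $(M,a)$ and $V$.

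Now suppose that the players hold $X_1^{\tau+1},\ldots,X_K^{\tau+1}$. With public coins they sample $(M,a)$ and, independently, $W_\tau$. Each $i'\ne i$ then knows $X_{i'}^\tau$. Player $i$ privately samples $X_i^\tau$ from its conditional law given $(M,a,Y^*)$, choosing arbitrarily if this triple has probability zero. They run the optimal protocol from turn $\tau+1$, as if $M$ had been sent. In this simulation $(M,a,V)$ has the product law, and the conditional law of $X_i^\tau$ given $(M,a,V)$ is the true one wherever the latter is defined. So the simulation succeeds with probability at least $\pi_\tau-\sqrt{s/t}$.
\end{proof}

\subsection{Reduction to Set Cover via Lotteries}

\begin{definition}
A \emph{partition rule} on $[n]$ is a clue sequence $W$ together with, for each possible value $w$, a partition $(S_1(w),\ldots,S_K(w))$ of $[n]$. Parts may be empty. Player $i$ \emph{owns} the elements of $S_i(w)$. To a leaf $z$ of player $i$ we associate the set $S_z=S_i(w^z)$. For a given arity $t$, the rule is \emph{$(B,U)$-resistant} if, with probability at least $1-1/n$, every collection of at most $B$ decoy sets and singletons leaves more than $U$ elements uncovered.
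\end{definition}

Note that the sets of the $K$ planted leaves always cover $[n]$.

\begin{lemma}\label{lem:reduction}
Suppose that $n\ge10$ and that some partition rule is $(B,U)$-resistant for arity $t$. Consider a $p$-pass algorithm that, with probability at least $2/3$, distinguishes the following two kinds of instance with $m=Kt^p+n$ sets:
\begin{enumerate}
\item[(i)] some $K$ sets cover the universe;
\item[(ii)] every collection of at most $B$ sets leaves more than $U$ elements uncovered.
\end{enumerate}
Then the algorithm uses $\Omega(t/(pK)^2)$ bits of space.
\end{lemma}
\begin{proof}
Play the game with $r=2$ and $\ell=1$. For each of its leaves $z$, a player contributes the set $S_z$ if the tag of $z$ is $1$, and the empty set otherwise. Player $1$ also contributes the $n$ singletons. The stream lists the players' sets in the order $1,\ldots,K$.

If $\beta=1$, then (i) holds. If $\beta=2$, then every nonempty set is a decoy set or a singleton. Resistance does not involve the tags, so in this case (ii) holds with probability at least $0.9$. The players simulate an $s$-bit algorithm by broadcasting its memory at each turn, except that the last message is the answer. They succeed with probability at least $0.6$, so Lemma~\ref{lem:game} gives $T\sqrt{s/t}\ge0.1$.
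\end{proof}

We obtain resistant rules by treating the elements independently.

\begin{definition}
A \emph{$(p,K)$-lottery} is a clue sequence $W$ together with a function $\omega=\omega(W)\in[K]$, the owner. Its \emph{exposure} at turn $\tau=(j,i)$ is the random variable
\[
 \mu_\tau=\Pr[\,\omega=i\mid W_0,\ldots,W_{\tau-1}\,].
\]
The lottery is \emph{$(\alpha,\phi)$-evasive} if, for all nonnegative integers $y_1,\ldots,y_T$ with sum at most $\alpha K$,
\[
 \EE\prod_{\tau=1}^T(1-\mu_\tau)^{y_\tau}\ge\phi\qquad(\text{where }0^0=1).
\]
\end{definition}

\begin{lemma}\label{lem:resist}
Suppose there is an $(\alpha,\phi)$-evasive $(p,K)$-lottery, with $\alpha K\ge1$. Let $\delta\in(0,\frac12]$ and $m=Kt^p+n$. If
\begin{equation}\label{eq:size}
 \phi n\ge32\,\delta^{-2}\alpha K\ln m,
\end{equation}
then there is an $(\alpha K,(1-\delta)\phi n)$-resistant partition rule on $[n]$ for arity $t$.
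\end{lemma}
\begin{proof}
Run an independent copy of the lottery for each element, so that each clue of the rule is a vector with $n$ independent coordinates. Condition on the positions of the planted leaves. Fix a collection $\cC$ of at most $\alpha K$ decoys, of which $y_\tau$ depart at turn $\tau$, and fix an element $e$.

For a vertex $v$ in the tree of player $i$, let $\mu(v)$ be the probability that $i$ owns $e$, given that the initial clues take the values written on the path to $v$. Let $y(v)$ count the leaves of $\cC$ in the subtree at $v$. If $v'$ is a child of $v$ that is off the planted path, its edge label is fresh. So the conditional mean of $\mu(v')$ is $\mu(v)$. As $y(v')$ is a nonnegative integer, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
 \EE\bigl[(1-\mu(v'))^{y(v')}\bigm|\text{labels down to }v\bigr]\ge(1-\mu(v))^{y(v')}.
\end{equation}

We claim that, for $v$ off the planted path and given the labels down to $v$, the element $e$ avoids all the sets of $\cC$ in the subtree at $v$ with probability at least $(1-\mu(v))^{y(v)}$. At a leaf this is clear, since $\mu(v)\in\{0,1\}$. At an internal vertex it follows by induction from~\eqref{eq:jensen}, because the branches to distinct children are independent.

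Now condition on $W$. The branches hanging off the $K$ planted paths are independent. The planted vertex $v$ at depth $j-1$ in tree $i$ has $\mu(v)=\mu_{(j,i)}$, the exposure in $e$'s copy of the lottery. By the claim and~\eqref{eq:jensen}, $e$ avoids all of $\cC$ with conditional probability at least $\prod_\tau(1-\mu_\tau)^{y_\tau}$. Hence it does so with probability at least $\phi$ overall.

These events are independent for distinct elements. By a Chernoff bound and~\eqref{eq:size}, the probability that $\cC$ leaves at most $(1-\delta/2)\phi n$ elements uncovered is at most $\exp(-\delta^2\phi n/8)\le m^{-4\alpha K}$. There are at most $m^{\alpha K}$ choices of $\cC$, so the total failure probability is at most $m^{-3}\le1/n$. Finally, singletons cover at most $\alpha K\le\delta\phi n/2$ further elements.
\end{proof}

\subsection{Construction of a Lottery}

\begin{theorem}\label{thm:lottery}
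For every $\gamma\in(0,1]$ there is a constant $C_\gamma\ge2$ with the following property. For all $p\ge1$, $\alpha>0$ and $K\ge C_\gamma p$, there is an $(\alpha,\phi)$-evasive $(p,K)$-lottery with
\[
 \phi=\Bigl(1+\frac{(1+\gamma)\alpha}p\Bigr)^{-p}.
\]
\end{theorem}
\begin{proof}
Suppose first that $\alpha/p\le\gamma/4$. Let $\omega=W_T$ be uniform on $[K]$, and let the other clues be constant. Every exposure equals $1/K$. Take $C_\gamma$ large enough that $K/(K-1)\le1+\gamma/4$, and put $v=(1+\gamma/4)\alpha/p$. Then $(1-1/K)^{\alpha K}\ge e^{-pv}$, and $e^v\le1+v+v^2\le1+(1+\gamma)\alpha/p$, as required.

From now on $\alpha/p>\gamma/4$. Choose $\delta\in(0,\frac14]$ with $(1-\delta)^{-6}\le1+\gamma^2/5$. Then $(1-\delta)^{-6}(1+\alpha/p)\le1+(1+\gamma)\alpha/p$, so it suffices to achieve
\begin{equation}\label{eq:target}
 \phi=\Bigl(\frac{(1-\delta)^6}{1+\alpha/p}\Bigr)^{p}.
\end{equation}

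\paragraph{A process on a line.}
Put $h=\lceil\delta^{-1}\ln(1/\delta)\rceil\ge1/\delta$ and $b=h+1$. Call round $j$ a \emph{jump round} if $b$ divides $j$, and a \emph{splitting round} otherwise. There are $R=\lfloor p/b\rfloor$ jump rounds and $p'=p-R\ge(1-\delta)p$ splitting rounds. Put
\[
 A=\frac\alpha{1-\delta},\qquad x=\frac A{p'},\qquad \eta=\frac\delta{1+x},\qquad g=(R+1)b^h .
\]
Since $g\le pb^h$, taking $C_\gamma\ge b^h/\delta$ ensures that $g\le\delta K$.

Divide the positions $1,\ldots,g$ into \emph{zones} of $b^h$ consecutive positions, named $Z_R,\ldots,Z_1,Z_0$ from left to right. For each round $j$ and position $i$ there is an independent coin $\xi_{j,i}$, which shows heads with probability $\eta$. The process maintains an interval $J$, initially $Z_0$. In round $j$ it uses only the coins of that round, as follows.
\begin{itemize}
\item In a splitting round, cut $J$ into $b$ equal intervals $J_1,\ldots,J_b$, from left to right. Let $u_j$ be the least $u\le h$ for which the coin at the right end of $J_u$ shows heads, and replace $J$ by $J_{u_j}$. If there is no such $u$, halt.
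\item In the jump round $j=kb$, if the coin at the right end of $Z_k$ shows heads, replace $J$ by $Z_k$ and put $u_j=0$. Otherwise halt.
\end{itemize}
At most $h$ splitting rounds occur in a row, so the cuts are always possible. When the process halts, or after round $p$, the \emph{winner} is the right end of $J$. Let $\nu_{j,i}$ be the probability that the winner is $i$, given all the coins lexicographically before $\xi_{j,i}$.

\begin{observation}\label{obs:sweep}
On every run that never halts, $\prod_{i=1}^g(1-\nu_{j,i})\ge(1-\eta)^{1+u_j}$ for each round $j$.
\end{observation}

To see this, suppose that $J\subseteq Z_k$ at the start of round $j$, and put $L=Z_R\cup\cdots\cup Z_{k+1}$, which may be empty. The winner will lie in $L\cup J$. It can lie in $L$ only if the next jump coin shows heads. No coin that is used in round $j$ lies strictly before the right end of $L$. So the numbers $\nu_{j,i}$ for $i\in L$ are probabilities of disjoint events under one conditional law, and their sum is at most $\eta$. Their contribution to the product is therefore at least $1-\eta$. In a jump round, once the coin has shown heads the winner is certain to lie in $L$, so all other $\nu_{j,i}$ vanish.

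In a splitting round, consider $u\le u_j$. The numbers $\nu_{j,i}$ for $i\in J_u$ are again computed under one conditional law, in which the coin at the right end of $J_u$ is still unseen. The winner can lie in $J_u$ only if that coin shows heads, because a halt in this round would put the winner in $J_b$. So these numbers also sum to at most $\eta$, and contribute at least $1-\eta$. To the right of $J_{u_j}$ the winner is known to lie in $L\cup J_{u_j}$, so the remaining $\nu_{j,i}$ vanish. This proves the observation.

\paragraph{The lottery.}
Let $W_0=o$ be a uniform offset in $\{0,\ldots,K-g\}$, and let every other clue be an independent coin with heads probability $\eta$. Run the process with $\xi_{j,i}=W_{(j,o+i)}$, and let $\omega$ be $o$ plus the winner. The array $\xi$ is independent of $o$. We have $\mu_{(j,o+i)}=\nu_{j,i}$ for $i\in[g]$, and all other exposures are zero.

Fix nonnegative integers $y_\tau$ with sum at most $\alpha K$, and put
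\[
 x_j=\frac1{K-g+1}\sum_{i=1}^Ky_{(j,i)} .
\]
Then $\sum_jx_j\le A$, and $\EE_o\,y_{(j,o+i)}\le x_j$ for each position $i$. Fix an array $\xi$ on which the process never halts. The AM--GM inequality over the offsets, followed by Observation~\ref{obs:sweep}, gives
\[
 \EE_o\prod_{j,i}(1-\nu_{j,i})^{y_{(j,o+i)}}\ge\prod_{j,i}(1-\nu_{j,i})^{x_j}\ge\prod_j(1-\eta)^{(1+u_j)x_j}.
\]
The process completes all its rounds, with prescribed values $u_j$, with probability $\eta^R\prod\eta(1-\eta)^{u_j-1}$, the product being over the splitting rounds. Summing over these values and discarding the runs that halt, we get
\begin{equation}\label{eq:product}
 \EE\prod_\tau(1-\mu_\tau)^{y_\tau}\ge\eta^R(1-\eta)^A\prod_{j\text{ splitting}}F(x_j),
 \qquad F(y):=\sum_{u=1}^h\eta(1-\eta)^{u-1+uy}.
\end{equation}

The function $F$ is decreasing. It is also log-convex, being a positive combination of exponentials. So the last product in~\eqref{eq:product} is at least $F(x)^{p'}$. Put $\zeta=(1-\eta)^{1+x}$. Bernoulli's inequality and the choice of $\eta$ give $1-\delta\le\zeta\le e^{-\delta}$. Hence $(1-\eta)^x\ge1-\delta$ and $\zeta^h\le\delta$, so
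\[
 F(x)=\eta(1-\eta)^x\,\frac{1-\zeta^h}{1-\zeta}\ge\frac{(1-\delta)^2}{1+x}.
\]
Next, $(1-\eta)^A=(1-\eta)^{xp'}\ge(1-\delta)^p$. Also, $R\ln(1/\delta)\le\delta p$, so
\[
 \eta^R=\delta^R(1+x)^{-R}\ge(1-\delta)^p(1+x)^{-R}.
\]
Since $R+p'=p$, the right-hand side of~\eqref{eq:product} is at least $((1-\delta)^4/(1+x))^p$. Finally, $1+x\le(1-\delta)^{-2}(1+\alpha/p)$, which gives~\eqref{eq:target}.
\end{proof}

\subsection{The Sharp Tradeoff for Set Cover}

\begin{theorem}[Main result]\label{thm:main}
For all constants $c>1$ and $\gamma\in(0,1)$ there is a constant $C\ge1$ such that the following holds for all large $n$ and all $p\ge1$. A $p$-pass algorithm that approximates \setcover to a factor at most
\begin{equation}\label{eq:main}
 (1-\gamma)\,p\left(\Bigl(\frac n{Cp^3\ln n}\Bigr)^{1/(p+1)}-1\right)
\end{equation}
must use $\Omega(n^c)$ bits of space, on instances with $m=n^{O(p)}$ sets.
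\end{theorem}
\begin{proof}
Put $N=n/(Cp^3\ln n)$ and $\alpha=p(N^{1/(p+1)}-1)/(1+\gamma)$. We may assume that~\eqref{eq:main} is at least $1$. Then $\alpha$ is at least~\eqref{eq:main}, and $N>1$, so $p\le n^{1/3}$. Take $K=\lceil C_\gamma p\rceil$, $t=\lceil n^{c+2}\rceil$ and $m=Kt^p+n$. Then $K\ln m=O(p^2\ln n)$, with a constant that depends only on $c$ and $\gamma$.

Theorem~\ref{thm:lottery} supplies an $(\alpha,\phi)$-evasive lottery with $\phi=N^{-p/(p+1)}$. We have
\[
 \phi n=N^{1/(p+1)}\,Cp^3\ln n\ge C\alpha p^2\ln n .
\]
So~\eqref{eq:size} holds with $\delta=\frac12$ if $C$ is large enough, and Lemma~\ref{lem:resist} gives an $(\alpha K,0)$-resistant rule. An $\alpha$-approximation distinguishes $|\Opt|\le K$ from $|\Opt|>\alpha K$. By Lemma~\ref{lem:reduction}, it needs $\Omega(t/(pK)^2)=\Omega(n^c)$ bits.
\end{proof}

We now derive the consequences stated in the introduction. Let $p\le n^{o(1)}$. Then $\log m=n^{o(1)}$ on these instances, so the theorem rules out semi-streaming algorithms. Put $a=(\ln n)/(p+1)$ and $a'=(\ln N)/(p+1)$. Then
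\[
 a'/a=1-o(1),\qquad a-a'=\frac{\ln\ln n+3\ln p+O(1)}{p+1},\qquad
 \frac{e^{a'}-1}{e^a-1}\ge e^{-(a-a')}\,\frac{a'}a ,
\]
the last by concavity of $v\mapsto1-e^{-v}$. Together with Theorem~\ref{thm:ub}, this has the following consequences.
\begin{enumerate}
\item For all such $p$, the best ratio is $\Omega(\rho(n,p)/(\log n)^{1/(p+1)})$. For $p=\Omega(\log\log n)$ it is therefore $\Theta(\rho(n,p))$.
\item If $p=\omega(\log\log n)$, then $a-a'=o(1)$, so~\eqref{eq:main} is at least $(1-\gamma-o(1))\rho(n,p)$. Since $\gamma$ is arbitrary, Result~\ref{res:main} follows.
\item If $p\sim(\ln n)/u$ for a constant $u>0$, then $\rho(n,p)\sim\frac{e^u-1}u\ln n$. The coefficient increases from $1$ to $\infty$ with $u$, and extra passes never hurt. This determines the pass complexity of $(\lambda\ln n)$-approximation for every constant $\lambda>1$. In particular, ratio $O(\log n)$ needs $\Omega(\log n)$ passes.
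\end{enumerate}

\subsection{Very Few Passes}

The factor $\ln n$ in~\eqref{eq:main} comes from the union bound in Lemma~\ref{lem:resist}. We can avoid it by correlating the elements through polynomials, as in~\cite{CW16}. We keep the offsets, and recover the coupon-collector factor with a small universal family of sets, in the sense of~\cite{KS73}. For $p>\sqrt{\ln n}$, Theorem~\ref{thm:main} already gives more than the next theorem.

\begin{theorem}\label{thm:few}
There is an absolute constant $\kappa>0$ such that the following holds for every constant $c>1$, all large $n$, and all $1\le p\le\sqrt{\ln n}$. A $p$-pass algorithm that approximates \setcover to a factor at most $\kappa\,n^{1/(p+1)}/c$ must use $\Omega(n^c)$ bits of space, on instances with $m=n^{O(p)}$ sets.
\end{theorem}
\begin{proof}
Put $K=2p+1$, $t=\lceil n^{c+1}\rceil$ and $d=\lceil(8c+16)(p+1)\rceil$. Let $D$ be the power of two with $p\le D<2p$. For a larger power of two $q$, to be chosen shortly, write the additive group of $\FF_q$ as $G\oplus H$ with $|H|=D$. Denote the components of $y\in\FF_q$ by $y^G$ and $y^H$.

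Let $\cU$ be a family of subsets of $[p]\times H$ with this property: whenever $P,P'\subseteq[p]\times H$ are disjoint and each has size at most $p$, some $\Gamma\in\cU$ contains $P$ and avoids $P'$. A uniformly random subset serves a given pair with probability at least $4^{-p}$, and there are at most $(pD+1)^{2p}$ pairs. So we may take $|\cU|=2^{O(p)}$.

\paragraph{The partition rule.}
The elements are the tuples
\[
 (o,x,v_1,\ldots,v_p,\Gamma)\in\{0,\ldots,p\}\times\FF_q\times G^p\times\cU .
\]
We call $(o,x)$ the \emph{site} of the element. The number of elements is at most $(C_0q/p)^{p+1}$ for an absolute constant $C_0$. Let $q$ be the largest power of two for which this bound is at most $n$, and pad the universe to size $n$ with elements that are always owned by player $1$. Then $q\ge pn^{1/(p+1)}/(2C_0)$. As $p\le\sqrt{\ln n}$ and $n$ is large,
\begin{equation}\label{eq:q}
 \sqrt q\ge(p+1)D^2\qquad\text{and}\qquad q^{d/2}\ge n^{d/(4p+4)}\ge n^{2c+4}.
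\end{equation}

For $j\in[p]$ and $o\in\{0,\ldots,p\}$, the clue at turn $(j,\,o+p+1-j)$ is a uniformly random polynomial $f_{j,o}$ over $\FF_q$ of degree at most $d$. The other clues are constant. An element \emph{passes test $j$} if
\[
 f_{j,o}(x)^G=v_j\qquad\text{and}\qquad(j,f_{j,o}(x)^H)\in\Gamma .
\]
Its \emph{depth} is the largest $k\in\{0,\ldots,p\}$ such that it passes tests $1,\ldots,k$. Its owner is $o+p+1-k$. A \emph{core} element is one that has depth $p$ under the true clues $W$.

\paragraph{What a decoy can cover.}
Let $z$ be a decoy that departs at turn $(j,i)$. Write $f^z_{j',o}$ for its polynomials, and put $\Delta_{j',o}=f^z_{j',o}-f_{j',o}$ and $o^*=i+j-p-1$. Suppose that $S_z$ contains a core element at site $(o,x)$. Under $w^z$, that element has depth exactly $k=j+o-o^*$.

If $o<o^*$, then $k<j$, and tests $1,\ldots,k+1$ all use clues from before turn $(j,i)$. (If $k+1=j$, the last of these turns is $(j,i-1)$.) The element would then pass all these tests under $w^z$, a contradiction. So $o\ge o^*$. The element passes test $j$ under both $W$ and $w^z$, and if $o>o^*$ it also passes test $j+1$ under both. Hence one of the following holds:
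\begin{enumerate}
\item[(a)] $o=o^*$ and $\Delta_{j,o}(x)\in H\setminus\{0\}$;
\item[(b)] $o=o^*$ and $\Delta_{j,o}(x)=0$;
\item[(c)] $o>o^*$, $j<p$, and both $\Delta_{j,o}(x)$ and $\Delta_{j+1,o}(x)$ lie in $H$.
\end{enumerate}
Say that $z$ \emph{touches} a site satisfying (a), and \emph{kills} a site satisfying (b) or (c).

The polynomials of $z$ that appear in (a)--(c) are written on the $j$th and $(j+1)$th edges of its path, so they are fresh. The corresponding differences are therefore independent and uniform. If $o^*\in\{0,\ldots,p\}$, then $\Delta_{j,o^*}$ is constant with probability $q^{-d}$. When it is not constant, at most $dD$ sites satisfy (a) and at most $d$ satisfy (b). Next, the values of a random polynomial at up to $d+1$ distinct points are independent and uniform. So, by~\eqref{eq:q}, the probability that some $d+1$ sites all satisfy (c) is at most
\[
 \bigl((p+1)q\bigr)^{d+1}(D/q)^{2(d+1)}\le q^{-d/2}.
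\]
For each turn of departure there are at most $t^2$ choices for the edges involved. By a union bound and~\eqref{eq:q}, with probability at least $1-2Tt^2q^{-d/2}\ge1-1/n$, every decoy kills at most $2d$ sites and touches at most $dD$ sites. Assume that this is so.

\paragraph{Resistance.}
Take any collection of at most $B:=(p+1)q/(5d)$ decoy sets and singletons. Say that a singleton kills the site of its element, if it has one. At most $2dB$ sites are killed, and at most $dDB/(p+1)\le2dB$ sites are touched by more than $p$ of the decoys. There are $5dB$ sites in all. So some site $(o,x)$ is not killed, and is touched by at most $p$ decoys.

Let $j_z$ be the round in which the decoy $z$ departs, and put
\[
 P=\{(j,f_{j,o}(x)^H):j\in[p]\},\qquad P'=\{(j_z,f^z_{j_z,o}(x)^H):z\text{ touches }(o,x)\},
\]
where $z$ ranges over the collection. These sets are disjoint by (a). Choose $\Gamma\in\cU$ containing $P$ and avoiding $P'$, and put $v_j=f_{j,o}(x)^G$ for each $j$. The resulting element is a core element. If $z$ touches its site, then the element fails test $j_z$ under $w^z$, so it is not in $S_z$. No other set in the collection contains a core element at this site.

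Thus the rule is $(B,0)$-resistant. Since $B/K\ge q/(10d)=\Omega(n^{1/(p+1)}/c)$, with an absolute constant, Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\section{Extension to Partial Cover and Maximum Coverage}

A \emph{$(1-\eps)$-partial cover} leaves at most $\eps n$ elements uncovered. As in~\cite{ER14,CW16}, we compare it with the best \emph{total} cover. We call it $\alpha$-approximate if it has at most $\lceil\alpha|\Opt|\rceil$ sets. Allowing this rounding only strengthens the lower bound.

\subsection{Upper Bound}

The following algorithm is the one used for submodular maximisation in~\cite{NTM18}, run with a general budget. We include its short analysis to show that the constants match.

\begin{theorem}\label{thm:ub-partial}
For every constant $\gamma>0$, all $p\ge1$ and all $\eps\in(0,1)$, a deterministic $p$-pass semi-streaming algorithm finds a $(1+\gamma)p(\eps^{-1/p}-1)$-approximate $(1-\eps)$-partial cover.
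\end{theorem}
\begin{proof}
Given a real number $k\ge|\Opt|$, make greedy passes with thresholds $\theta_j=\eps^{j/p}n/k$, stopping as soon as $(1-\eps)n$ elements are covered. After pass $j$, at most $k\theta_j$ elements are uncovered, so at least $v_j:=(1-\eps^{j/p})n$ are covered.

Let $\Psi$ be the continuous function with $\Psi(0)=0$ that has slope $1/\theta_j$ on $[v_{j-1},v_j]$ and slope $1/\theta_p$ beyond $v_p$. Its slopes are nondecreasing. A set picked in pass $j$ raises the number $v$ of covered elements by at least $\theta_j$, from a value that is at least $v_{j-1}$. So it raises $\Psi(v)$ by at least $1$. The algorithm therefore picks at most $\lceil\Psi(v_p)\rceil$ sets, and $\Psi(v_p)=kp(\eps^{-1/p}-1)$.

Run this in parallel for all powers $k$ of $1+\gamma$ between $1$ and $(1+\gamma)n$, and return the smallest partial cover found.
\end{proof}

\subsection{Lower Bound}

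\begin{theorem}\label{thm:lb-partial}
For all constants $c>1$ and $\gamma\in(0,\frac12]$ there is a constant $C\ge1$ such that the following holds for all large $n$. Let $p\ge1$ and $\eps\in(0,\frac12]$ satisfy $\eps^{1+1/p}n\ge Cp^3\ln n$. Consider a $p$-pass algorithm that, with probability at least $2/3$, outputs the size of a $(1-\gamma)p(\eps^{-1/p}-1)$-approximate $(1-\eps)$-partial cover. Then it must use $\Omega(n^c)$ bits of space, on instances with $m=n^{O(p)}$ sets.
\end{theorem}
\begin{proof}
Put $\gamma_0=\gamma/4$, $\delta=\gamma_0/4$, $\chi=\eps^{-1/p}$ and
\[
 \alpha=\frac{p\bigl((1-\delta)^{1/p}\chi-1\bigr)}{1+\gamma_0}.
\]
We have $(1-\delta)^{1/p}\ge1-2\delta/p$, and $\chi-1\ge\chi(1-2^{-1/p})\ge\chi/(2p)$. Hence $(1-\delta)^{1/p}\chi-1\ge(1-\gamma_0)(\chi-1)$, which gives $\alpha\ge(1-\gamma/2)p(\chi-1)$. Take $K=\lceil C_{\gamma_0}p+4/\gamma\rceil$. Since $p(\chi-1)\ge\ln2$, we get
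\[
 \alpha K\ge(1-\gamma)p(\chi-1)K+1 .
\]

Theorem~\ref{thm:lottery}, applied with $\gamma_0$, gives an $(\alpha,\phi)$-evasive lottery with $\phi=\eps/(1-\delta)$. Take $t=\lceil n^{c+2}\rceil$ and $m=Kt^p+n$, and note that $p\le n^{1/3}$. Then $\alpha K\ln m=O(\eps^{-1/p}p^3\ln n)$, so~\eqref{eq:size} holds if $C$ is large enough. Lemma~\ref{lem:resist} gives an $(\alpha K,\eps n)$-resistant rule. A correct output is at most $\alpha K$ in case (i) of Lemma~\ref{lem:reduction}, and exceeds $\alpha K$ in case (ii). The space bound follows.
\end{proof}

\subsection{Maximum Coverage}

In maximum $k$-coverage we must name $k$ sets whose union is as large as possible. The algorithm need not know how many elements they cover, so here we use the list version of Lemma~\ref{lem:game}.

\begin{theorem}\label{thm:maxcov}
Fix $p\ge1$, $\gamma\in(0,\frac14)$ and a sufficiently large constant $k$. Consider a $p$-pass algorithm that, with probability at least $\gamma$, outputs the IDs of $k$ sets covering at least
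\[
 1-\Bigl(\frac p{p+1}\Bigr)^p+\gamma
\]
times the optimum. Then it must use $\Omega(m^{1/p})$ bits of space, for infinitely many $m$, on instances with $n=O(\log m)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:lottery} with $\alpha=1$, $K=k$ and a small enough accuracy parameter. This gives a $(1,\phi)$-evasive lottery and a constant $\delta\in(0,\frac12]$ with $(1-\delta)\phi\ge(p/(p+1))^p-\gamma$. Let $t$ be large, and put $n=\lceil C\ln t\rceil$ for a constant $C$ large enough that~\eqref{eq:size} holds. Lemma~\ref{lem:resist} gives a $(k,(1-\delta)\phi n)$-resistant rule.

Play the game with $r=\lceil4k/\gamma\rceil$ and $\ell=k$. Each leaf $z$ contributes $r$ sets, with IDs $(z,1),\ldots,(z,r)$. The one whose second component is the tag of $z$ equals $S_z$, and the others are empty. So $m=rkt^p$, and the optimum is $n$.

By resistance, with probability at least $\gamma-1/n$ the output includes a nonempty set that belongs to a planted leaf. The ID of that set has second component $\beta$. The players simulate the algorithm, and the last message lists the second components of the $k$ IDs, which takes $O(1)$ bits. If the algorithm uses $s$ bits, then Lemma~\ref{lem:game} gives
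\[
 \gamma-1/n\le\gamma/4+pk\sqrt{(s+O(1))/t}.
\]
Hence $s=\Omega(t)=\Omega(m^{1/p})$.
\end{proof}

An algorithm whose \emph{expected} ratio is at least $1-(p/(p+1))^p+2\gamma$ satisfies the hypothesis of this theorem. Also, each set in these instances fits in $O(\log m)$ bits, so a value oracle on stored sets can be simulated with an $O(\log m)$ factor overhead in space. Thus the ratio of the $p$-pass algorithm of~\cite{NTM18} is optimal for monotone submodular maximisation under a cardinality constraint, among algorithms that store $\poly(k,\log m)$ items and words, and query only items they hold.

\section{Discussion}\label{sec:discussion}

One formula accounts for all of our sharp bounds: with $p$ passes and a budget of $\alpha|\Opt|$ sets, a small-space algorithm can be forced to leave essentially a $(1+\alpha/p)^{-p}$ fraction of the universe uncovered. Maximum coverage is the case $\alpha=1$. Partial cover sets this fraction equal to $\eps$. Set cover is the point at which the number of uncovered elements becomes comparable to the budget itself. Two questions remain.

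The first concerns total covers with $p=o(\log\log n)$ passes. Here our lower bounds fall short of $\rho(n,p)$ by a factor of
\[
 O\bigl(\min\{p,(\log n)^{1/(p+1)}\}\bigr),
\]
which is never more than $O(\log\log n/\log\log\log n)$. In Theorem~\ref{thm:few} the loss arises because two random polynomials agree at one point on average, but may agree at $d=\Theta(p)$ points. We do not know whether a better construction exists, or whether an algorithm can exploit such coincidences.

The second concerns the number of sets. Our instances have $m=n^{O(p)}$, as in~\cite{CW16}, so the $\Omega(\log n)$ bound on passes uses quasi-polynomially many sets. Semi-streaming space is still $n\poly(\log n)$ on these instances. The instances of~\cite{AS26} can be of polynomial size, and it would be interesting to know whether $\Omega(\log n)$ passes remain necessary for a logarithmic ratio when $m=\poly(n)$.

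\end{document}
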